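\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\centerline{{\bf $3$-List-Coloring Beyond Surfaces: Girth Thresholds for Apex Graphs}}
\vskip .4in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf ABSTRACT}
\bigskip

\noindent
By a theorem of Thomassen, planar graphs of girth at least five are $3$-choosable. By a theorem of Postle, each surface carries only finitely many minimal non-$3$-choosable graphs of girth at least five. We study what remains of this theory when apex vertices are allowed, that is, vertices which need not be embedded.

One apex vertex destroys it. There is a triangle-free apex graph that is not $3$-colorable, so Gr\"otzsch's theorem does not extend to linklessly embeddable graphs. There is also an apex graph of girth five that is not $3$-choosable, and both of the corresponding coloring problems are NP-complete. In contrast, we prove that every apex graph of girth at least six is $3$-choosable. This follows from a strengthening of Thomassen's theorem: a planar graph is colorable from lists of size at least two provided that every cycle has five vertices with lists of size at least three. Finally, for an arbitrary bounded number of apex vertices over an arbitrary surface, we show that nine is exactly the least girth that guarantees finitely many critical graphs.

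\section{Introduction}

Graphs in this paper are finite and have no loops or parallel edges. The \emph{girth} of a graph is the minimum length of its cycles. We follow~\cite{MoharThom} for embeddings, and genus means Euler genus.

\begin{definition}
A \emph{$3$-list-assignment} $L$ gives each vertex $v$ of a graph $G$ a set $L(v)$ of at least three colors. An \emph{$L$-coloring} is a proper coloring in which each vertex receives a color from its list. We call $G$ \emph{$3$-choosable} if it has an $L$-coloring for every $3$-list-assignment $L$. We call $G$ \emph{$4$-list-critical} if, for some $3$-list-assignment $L$, all proper subgraphs of $G$ have $L$-colorings and $G$ has none.
\end{definition}

Triangle-free planar graphs are $3$-colorable by Gr\"otzsch's theorem~\cite{Grotzsch}. Voigt~\cite{Voigt} showed that they need not be $3$-choosable, and Thomassen~\cite{ThomList,ThomShort} showed that they are if the girth is at least five. Both positive results have counterparts on every surface. Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT} decide $3$-colorability of triangle-free graphs on a fixed surface in linear time. Postle~\cite{Postle}, using the theory of hyperbolic families of Postle and Thomas~\cite{PostleThomas}, proved that a $4$-list-critical graph of girth at least five and genus $g$ has $O(g)$ vertices. Colorability from a given $3$-list-assignment can also be decided efficiently for embedded graphs of girth at least five~\cite{DvoKawAlg}.

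One would like to know whether these are theorems about surfaces or about minor-closed classes. Small clique-sums are known to spoil the algorithm for triangle-free graphs, because non-planar gadgets can then replace edges~\cite{DvoKawAdd}. We examine another basic ingredient of minor-closed classes.

\begin{definition}
A graph is \emph{$(k,g)$-apex} if deleting at most $k$ of its vertices leaves a graph of genus at most $g$. An \emph{apex graph} is a $(1,0)$-apex graph.
\end{definition}

Apex graphs are linklessly embeddable and have no $K_6$ minor (see~\cite{RST}). Dvo\v{r}\'ak and Thomas~\cite{DvoTho} studied the effect of apex vertices on list-coloring without a girth assumption. Borodin, Kostochka, Lidick\'y and Yancey~\cite{BKLY} proved that a triangle-free planar graph remains $3$-colorable when a vertex of degree at most four is added. Our first result gives the exact girth needed for $3$-choosability when the added vertex is unrestricted.

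\begin{theorem}\label{Six}
Every apex graph of girth at least six is $3$-choosable.
\end{theorem}

\begin{theorem}\label{Five}
There is an apex graph of girth five that is not $3$-choosable. Moreover, there are infinitely many $4$-list-critical apex graphs of girth five. It is NP-complete to decide whether an apex graph of girth at least five is colorable from a given $3$-list-assignment.
\end{theorem}

Thus Thomassen's theorem, Postle's finiteness theorem and (unless P${}={}$NP) the algorithm of~\cite{DvoKawAlg} all fail after one vertex is added to a planar graph. The same happens for ordinary coloring at girth four.

\begin{theorem}\label{Four}
There is a triangle-free apex graph on $27$ vertices that is not $3$-colorable. It is NP-complete to decide whether a triangle-free apex graph is $3$-colorable.
\end{theorem}

Theorem~\ref{Four} refutes the conjecture that triangle-free linklessly embeddable graphs are $3$-colorable. We recall this conjecture as being due to Thomas, although we cannot point to a published statement. The example is simple, and it may have been noticed before.

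\subsection{Lists of Size Two in the Interior}

Coloring an apex vertex leaves a planar graph with lists of size two scattered through its interior. The strengthenings of Thomassen's theorem in~\cite{ThomShort} and~\cite{DvoKaw} allow such lists only on one face. The results of~\cite{Postle,PostleThomas} allow them when they are at a large constant distance from one another. Our main positive result allows them anywhere, subject to one condition on cycles.

\begin{theorem}\label{Main}
Let $G$ be a planar graph in which every vertex has a list of at least two colors. If every cycle of $G$ contains at least five vertices whose lists have at least three colors, then $G$ can be colored from its lists. The same holds for correspondence coloring.
\end{theorem}

The case with no lists of size two is Thomassen's theorem. Voigt's example shows that five cannot be replaced by four.

\begin{corollary}\label{Scattered}
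Let $G$ be a planar graph of girth at least six, and let $X$ be a set of vertices pairwise at distance at least four. Then $G$ is colorable from any lists of size at least two on $X$ and at least three elsewhere.
\end{corollary}
\begin{proof}
A cycle of length $n\ge 6$ has at least $n-\lfloor n/4\rfloor\ge 5$ vertices outside $X$, so Theorem~\ref{Main} applies.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Six}.}
Let $G-z$ be planar. Color $z$ and remove its color from the lists of its neighbors. These neighbors are pairwise at distance at least four in $G-z$, so Corollary~\ref{Scattered} applies. \qed

\medskip
The same argument shows that, in a planar graph of girth at least six with a $3$-list-assignment, every precoloring of vertices pairwise at distance at least six extends.

\subsection{Many Apex Vertices}

One might expect the girth needed for a finiteness theorem to grow without bound with the number of apex vertices. It does not.

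\begin{theorem}\label{Nine}
Let $G$ be a $4$-list-critical $(k,g)$-apex graph. If $G$ has girth at least nine, or if $k=1$ and $G$ has girth at least seven, then $|V(G)|\le 44g+69k^2$.
\end{theorem}

\begin{theorem}\label{Eight}
For some $k$ there are infinitely many $4$-list-critical $(k,0)$-apex graphs of girth at least eight.
\end{theorem}

Fix $k$ and $g$. By Theorem~\ref{Nine}, both $3$-choosability and colorability from a given $3$-list-assignment can be decided in polynomial time for $(k,g)$-apex graphs of girth at least nine, by examining all subgraphs of bounded size.

Two cases are not settled here. We do not decide whether apex graphs of girth five are $3$-colorable in the ordinary sense. For one apex vertex over a surface of positive genus, we show that the number of critical graphs is infinite at girth five and finite at girth seven, but we do not prove finiteness at girth six.

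\subsection{Outline of Proof}

For Theorem~\ref{Main}, the vertices with lists of size two induce a forest. We regard each of its trees as a single constraint on the adjacent vertices, in effect a hyperedge. This yields a planar hypergraph of girth five. Once one vertex of a hyperedge is colored, the hyperedge costs each of the others at most one color, just as an edge would.

We then run an induction with a precolored path on at most six vertices. The form of the hypothesis and the choice of the two, three or five vertices colored in the last step come from Thomassen's proof~\cite{ThomShort}. That proof analyzes chords of the outer cycle, which is awkward when a hyperedge has vertices on both sides of a chord. We use instead one statement about short paths between boundary vertices (Claim~\ref{Pocket}).

The example in Theorem~\ref{Five} has to avoid two short paths between the same pair of vertices. We therefore spread a case analysis around an odd cycle, on which some vertex must receive a prescribed color.

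\subsection{Outline of Paper}

Section~\ref{Canvases} states the inductive form of Theorem~\ref{Main}, and Section~\ref{Proof} proves it. Section~\ref{Examples} proves Theorems~\ref{Five} and~\ref{Four}. Section~\ref{Many} proves Theorems~\ref{Nine} and~\ref{Eight}.

\section{Canvases}\label{Canvases}

We work with correspondence coloring, introduced by Dvo\v{r}\'ak and Postle~\cite{DvoPos}. Each vertex has a list, and each edge $uv$ carries a matching between $L(u)$ and $L(v)$. A color at $u$ \emph{blocks} the color at $v$ to which it is matched. A \emph{coloring} chooses colors from the lists so that no chosen color blocks another. Matching equal colors gives list-coloring.

\begin{definition}
Let $G$ be a graph and $X\subseteq V(G)$. The vertices outside $X$ are \emph{nodes}. A \emph{link} is either an edge joining two nodes or a component of $G[X]$. The \emph{members} of a link are the ends of the edge, or the nodes with a neighbor in the component. Two nodes are \emph{linked} if they are members of a common link. A link \emph{meets} a set of nodes if it has a member in that set. We write $\Gamma$ for the bipartite incidence graph of nodes and links. The \emph{order} $|Q|$ of a path or cycle $Q$ in $\Gamma$ is its number of nodes.
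\end{definition}

We often describe a path of $\Gamma$ by listing only its nodes.

\begin{definition}[Canvas]
A \emph{canvas} consists of a graph $G$ with lists and matchings, a set $X\subseteq V(G)$, and a path $P=v_1\ldots v_q$ of $G-X$ with $0\le q\le 6$, such that the following hold.
\begin{enumerate}
\item[(C1)] The vertices of $X$ have lists of size two and induce a forest. No node has two neighbors in one tree of this forest. Every cycle of $\Gamma$ has order at least five.
\item[(C2)] The nodes of $P$ have lists of size one, and the edges of $P$ have empty matchings. Every link meeting $P$ is an edge, and $P$ is induced.
\item[(C3)] Every other node has a list of size two or three, and is called \emph{light} or \emph{free} accordingly. The light nodes and the nodes of $P$ are \emph{pinned}. No light node is linked to another pinned node.
\item[(C4)] The graph $\Gamma$ is drawn in a closed disk. It meets the boundary circle exactly in the light nodes and in an arc formed by $P$.
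\end{enumerate}
\end{definition}

Condition (C4) can be arranged whenever $\Gamma$ is a plane graph with a face that is incident with all light nodes and has $P$ as a subwalk of its boundary. We use this without comment when we construct new canvases.

\begin{theorem}\label{CanvasThm}
Every canvas has a coloring.
\end{theorem}

\noindent{\bf Proof of Theorem~\ref{Main}.}
Let $X$ be the set of vertices with lists of size two, and shrink all other lists to size three. The hypothesis gives (C1), since each cycle of $\Gamma$ lifts to a cycle of $G$ with the same nodes. The graph $\Gamma$ is planar because it arises from $G$ by contracting and subdividing edges. Apply Theorem~\ref{CanvasThm} with $q=0$. \qed

\medskip
Suppose that exactly one member of a link has been colored. We can then \emph{color the link}. If it is a tree, we color it greedily, starting at the neighbor of that member. If it is an edge, there is nothing to do. In both cases the link now blocks at most one color at each other member. In particular, a link with fewer than two members can always be colored last, and we discard such links whenever they arise.

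We use two operations on a colored link.
\begin{itemize}
\item To \emph{erase} it, we delete it and remove from the list of each uncolored member the color that it blocks there.
\item To \emph{contract} it into a colored member $v$, we replace it by an edge from $v$ to each uncolored member $y$. On this edge, the color of $v$ blocks the color that the link blocked at $y$, if any.
\end{itemize}
Let $R$ be a path of $\Gamma$ whose nodes are colored, and suppose that the links meeting $R$ are colored. To \emph{pin} $R$, we contract each of these links into a member on $R$. We also join consecutive nodes of $R$ by edges with empty matchings, and shrink their lists to the chosen colors. These operations preserve planarity and create no cycle of order less than five. A coloring of what remains combines with the colors already chosen.

\section{Proof of Theorem~\ref{CanvasThm}}\label{Proof}

Suppose that some canvas has no coloring. Choose one with as few nodes outside $P$ as possible and, subject to this, with $q$ minimum. Paths and cycles in this section lie in $\Gamma$.

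There is at least one node, since forests are colorable from lists of size two. Also $q\ge 1$. Otherwise we could color and pin a light node, or any node on the outer face if there is no light node, and obtain a smaller canvas.

\begin{claim}\label{Degree}
If $W$ is a nonempty set of nodes outside $P$, then $G-W$ has a coloring. Every light node is a member of at least two links, and every free node of at least three.
\end{claim}
\begin{proof}
Deleting $W$ leaves a smaller canvas. A coloring of $G-t$ blocks at most one color of a node $t$ for each link containing $t$, which gives the second assertion.
\end{proof}

\subsection{Short Cycles}

Nodes drawn inside a cycle are free, by (C4).

\begin{claim}\label{Extend}
Let $C$ be a cycle, and let $W\ne\emptyset$ be the set of nodes inside it. Suppose that each node of $W$ is a member of at most one link meeting $C$. Let $K$ be a nonempty set of consecutive nodes of $C$ that omits between one and six nodes of $C$. Then some link not meeting $C$ has two members in $W$, each of which is linked to a node of $K$.
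\end{claim}
\begin{proof}
Let $R$ be the subpath of $C$ formed by the nodes outside $K$. Color $G-W$, and uncolor the links all of whose members are in $W$. Erase the links that meet $K$ but not $R$, pin $R$, and delete $K$ and everything outside $C$.

Each node of $W$ has lost at most one color. Those that have lost a color lie on the outer face and are not linked to $R$. If no two of them are linked, then we have a canvas. It is smaller than the original, because $C$ has a node outside $P$. Its coloring completes a coloring of $G$, a contradiction.
\end{proof}

\begin{claim}\label{Short}
Let $C$ be a cycle of order at most nine.
\begin{enumerate}
\item[(a)] If $|C|\le 8$, then no node lies inside $C$.
\item[(b)] If at least two nodes lie inside $C$, then each of them is a member of at most one link meeting $C$.
\end{enumerate}
\end{claim}
\begin{proof}
We use induction on the number of nodes inside $C$. Suppose that an inside node $w$ is a member of two links meeting $C$. These links split the interior of $C$ into two parts, bounded by cycles whose orders sum to at most $|C|+4$. Each has order at least five, and hence at most eight. By induction $w$ is the only node inside $C$. This proves (b).

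Now let $|C|\le 8$. If $w$ as above exists, then it has three links, and all of them meet $C$. We obtain three cycles whose orders sum to at most $|C|+6\le 14$, contrary to (C1). If there is an inside node but no such $w$, then Claim~\ref{Extend} with $|K|=2$ gives a cycle of order at most four.
\end{proof}

A \emph{theta} is the union of three internally disjoint paths with the same two ends. The ends may be nodes or links.

\begin{claim}\label{Theta}
There is no theta in which each path has an inner node and each of the three cycles has order at most eight.
\end{claim}
\begin{proof}
One of the paths is drawn inside the cycle formed by the other two, contrary to Claim~\ref{Short}(a).
\end{proof}

We also record the following consequence of (C1).
\begin{itemize}
\item[$(*)$] Let $t$ be a node of a cycle $C$, and let $h$ be a link containing $t$ other than the two links next to $t$ on $C$. If $h$ has another member on $C$, then it has one that is at least four steps from $t$ in both directions along $C$. (A \emph{step} leads from one node to the next.)
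\end{itemize}

\subsection{Crosscuts}

Orient the boundary circle so that, starting from $v_q$, we meet the light nodes and then $v_1,\ldots,v_q$ in order.

\begin{definition}
A \emph{crosscut} is a path $Q$ from a node $s$ to a different node $t$ such that
\begin{itemize}
\item $s$ is $v_q$ or is light, and $t$ is a later light node or a node of $P$;
\item $Q$ has one, two or three inner nodes, and they are free; and
\item if $t=v_i$, then $|Q|+i-1\le 6$.
\end{itemize}
Its \emph{pocket} is the closed region bounded by $Q$ and the arc of the circle leading from $s$ to $t$. The pocket is \emph{empty} if all its nodes belong to $Q$ or $P$.
\end{definition}

\begin{claim}\label{Pocket}
Every crosscut has an empty pocket.
\end{claim}
\begin{proof}
Let $W$ be the set of nodes in the pocket of $Q$ that belong to neither $Q$ nor $P$. Suppose that $W\neq\emptyset$, and choose $Q$ with $|W|$ minimum subject to this. Let $R=Q$ if $t$ is light. If $t=v_i$, let $R$ be $Q$ followed by $v_i\ldots v_1$. Thus $|R|\le 6$.

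Suppose that no light node of $W$ is linked to $R$. Color $G-W$, uncolor the links all of whose members are in $W$, pin $R$, and delete everything outside the pocket. The result is a canvas, and it is smaller because $Q$ has a free node. Its coloring completes a coloring of $G$, a contradiction.

So some light node $b\in W$ shares a link $h$ with a node of $R$. By (C3), the members of $h$ on $R$ are inner nodes of $Q$. Hence $Q$, $h$ and $b$ yield a crosscut from $s$ to $b$ and a crosscut from $b$ to $t$. Their pockets cover the pocket of $Q$, and they are empty by minimality. So $W=\{b\}$. A second link containing $b$ must also contain an inner node of $Q$. Since there are at most three inner nodes, this gives a cycle of order at most four.
\end{proof}

\subsection{The First Light Node}

\begin{claim}\label{First}
No neighbor of $v_q$ outside $P$ has a second neighbor in $P$. Some neighbor of $v_q$ outside $P$ is linked to a light node.
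\end{claim}
\begin{proof}
Suppose that $a\notin P$ is adjacent to $v_q$ and to $v_i$ with $i<q$. By (C1) we have $i\le q-3\le 3$, so $v_qav_i$ is a crosscut. By Claims~\ref{Pocket} and~\ref{Short}(a), the node $a$ is the only node outside $P$. It is free, so it has three neighbors on $P$, pairwise at least three steps apart. This is impossible since $q\le 6$.

The neighbors of $v_q$ outside $P$ are free, and no two are linked. Suppose that none is linked to a light node. Delete $v_q$ and remove from each of their lists the color that it blocks. This gives a canvas with the same nodes outside $P$ and a shorter path, a contradiction.
\end{proof}

Fix a neighbor $a$ of $v_q$ outside $P$, a light node $b$, and a link $e$ containing both. The pocket $\Delta$ of $v_qab$ is empty, so $b$ is the first light node. By Claim~\ref{Pocket},
\begin{equation}\label{AvoidB}
\text{every crosscut starting at $v_q$ contains $b$.}
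\end{equation}

An \emph{$a$-cycle} is a cycle that contains the path $v_i\ldots v_q\,a\,e$ for some $i\le q$, contains no other node of $P$, and has at most four nodes outside $P$.

\begin{claim}\label{ACycle}
If $C$ is an $a$-cycle and $h$ is a link containing $a$ other than $v_qa$ and $e$, then the edge $ah$ of $\Gamma$ is drawn inside $C$. Every $a$-cycle has order at least nine.
\end{claim}
\begin{proof}
Near $a$, one side of the path $v_q\,a\,e$ lies in $\Delta$ and the other lies inside $C$. If $ah$ entered $\Delta$, then $h$ would contain $v_q$ or $b$, contrary to (C1). This proves the first assertion.

Such a link $h$ exists by Claim~\ref{Degree}. If $|C|\le 8$, then $h$ has a second member on $C$, by Claim~\ref{Short}(a). By $(*)$, we have $|C|=8$, and $h$ contains the node opposite to $a$. Since at least four nodes of $C$ lie in $P$, that node is $v_{q-3}$. This contradicts Claim~\ref{First}.
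\end{proof}

\begin{claim}\label{NearB}
No node other than $a$ is both linked to $b$ and adjacent to $P$.
\end{claim}
\begin{proof}
Suppose that $y\ne a$ shares a link $f$ with $b$ and is adjacent to $v_i$. Then $y$ is free. Let $C$ be the $a$-cycle $v_i\ldots v_qaby$, where $b$ is omitted if $f=e$. Its order is at most $q-i+4$. Claim~\ref{ACycle} therefore gives $q=6$, $i=1$, $f\ne e$ and $|C|=9$. In particular, $v_1$ is the only neighbor of $y$ in $P$.

The crosscut $byv_1$ has an empty pocket. As in Claim~\ref{ACycle}, a third link at $y$ is therefore attached inside $C$, and so is a third link at $a$. The nodes of $C$ that are four steps from $a$ or from $y$ all lie in $P$. By $(*)$ and Claim~\ref{First}, neither link has a second member on $C$. Hence $a$ and $y$ are each linked to a node inside $C$, and these two nodes are distinct by (C1).

By Claim~\ref{Short}(b), we may apply Claim~\ref{Extend} with $K=\{v_6,a,b\}$. It gives a cycle whose nodes are two inside nodes and some nodes of $K$, joined along $C$. By (C1) this cycle contains all of $v_6\,a\,e\,b$. It is then an $a$-cycle of order five, contrary to Claim~\ref{ACycle}.
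\end{proof}

Suppose that some node is linked both to $b$ and to another light node. In that case, let $c$ be such a node and let $d$ be the other light node. Let $f$ be the link containing $b$ and $c$, and let $\ell$ be the link containing $c$ and $d$. Otherwise $c$, $d$, $f$ and $\ell$ are undefined, and references to them are to be ignored.

If $c$ exists, then it is not a member of $e$, since otherwise $v_qad$ or $v_qacd$ would violate~\eqref{AvoidB}. The pocket of $bcd$ is empty, so $d$ is the second light node, and
\begin{equation}\label{AvoidD}
\text{every crosscut starting at $b$ contains $d$.}
\end{equation}
By~\eqref{AvoidD} and (C1), no node other than $c$ is linked both to $b$ and to another light node.

\subsection{The Reduction}

Let $D_0=\{a,b,c\}$, or $D_0=\{a,b\}$ if $c$ does not exist. For a set $D\supseteq D_0$, say that a node outside $D\cup P$ \emph{touches} $D$ if it is a member of a link other than $\ell$ that meets $D$.

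\begin{claim}\label{TouchZero}
No light node touches $D_0$. If a node touching $D_0$ is adjacent to $P$, then it touches $D_0$ through a link containing neither $b$ nor $c$.
\end{claim}
\begin{proof}
A light node other than $b$ is not linked to $a$, by~\eqref{AvoidB}, and is not linked to $b$, by (C3). If it is linked to $c$, then it is $d$ by~\eqref{AvoidD}, and the link is $\ell$ by (C1).

Let $y$ touch $D_0$ and be adjacent to $v_i$. By Claim~\ref{NearB}, it is not linked to $b$. If it is linked to $c$, then $v_i\ldots v_qabcy$ is an $a$-cycle, so $i\le q-4\le 2$. Then $bcyv_i$ is a crosscut, contrary to~\eqref{AvoidD}.
\end{proof}

Suppose that two nodes touching $D_0$ share a link that does not meet $D_0$. By (C1), the node $c$ exists, and the two nodes can be named $w$ and $z$ so that $C_0=abczw$ is a cycle of order five. In this case let $D=D_0\cup\{w,z\}$. Otherwise let $D=D_0$.

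Any two nodes of $D$ are at most two steps apart on the path through $D_0$ or on $C_0$. By (C1), no node outside $D$ is a member of two links meeting $D$.

\begin{claim}\label{Touch}
\begin{enumerate}
\item[(a)] No light node touches $D$.
\item[(b)] No node touching $D$ is linked to a light node other than $b$.
\item[(c)] No two nodes touching $D$ share a link that does not meet $D$.
\end{enumerate}
\end{claim}
\begin{proof}
For (a), by Claim~\ref{TouchZero} we need only consider a link $h$ that contains $w$ or $z$ and misses $D_0$. Let $d'$ be a light member of $h$. If $h$ contains $w$, then $v_qawd'$ violates~\eqref{AvoidB}. Otherwise $bczd'$ is a crosscut. Then $d'=d$, and $czd$ is a cycle of order three.

For (b), let $y$ touch $D$ through a link $h$, and let $y$ be linked to a light node $d'\ne b$. The link joining $y$ to $d'$ does not meet $D$, by (a) and because $y$ lies in only one link meeting $D$. There are three cases.
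\begin{itemize}
\item If $h$ contains $a$ or $w$, then $v_qayd'$ or $v_qawyd'$ violates~\eqref{AvoidB}.
\item If $h$ contains $b$, then $y$ contradicts the uniqueness or the nonexistence of $c$.
\item Otherwise $bcyd'$ or $bczyd'$ is a crosscut. Then $d'=d$, and we have a cycle of order at most four.
\end{itemize}

For (c), we may assume that $D\ne D_0$. Two such nodes lie on a path with at most six edges of $\Gamma$, with both ends on $C_0$ and otherwise disjoint from $C_0$. The cycle $C_0$ has ten edges, and every cycle of $\Gamma$ has at least ten. So each of the two arcs of $C_0$ between the ends has between four and six edges. We obtain a theta that contradicts Claim~\ref{Theta}.
\end{proof}

\begin{claim}\label{Last}
At most one node $u$ touches $D$ and is adjacent to $P$. If $u$ exists, then it has exactly one neighbor $v_i$ in $P$, and $3\le i<q$. Moreover, the nodes $v_{i+1},\ldots,v_q$ have no neighbors outside $D\cup P$.
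\end{claim}
\begin{proof}
Let $u$ touch $D$ through a link $h$, and let $u$ be adjacent to $v_i$. By Claim~\ref{TouchZero}, the link $h$ contains $a$, $w$ or $z$, but neither $b$ nor $c$. Let $Q_u$ be the path that follows $v_qawz$ (or just $v_qa$, if $D=D_0$) to the first member of $h$, and then passes through $h$ to $u$.

Suppose that $z\notin Q_u$. Then $i\ne q$ by (C1). Also $i\ge 3$, since otherwise $Q_u$ followed by $v_i$ violates~\eqref{AvoidB}.

Suppose that $z\in Q_u$. Then $i\ge 3$, since otherwise $bczuv_i$ violates~\eqref{AvoidD}. Also $i\ne q$, since otherwise $C_0$ and the path $av_quz$ contradict Claim~\ref{Theta}.

Thus $3\le i<q\le 6$ in both cases, and (C1) shows that $u$ has only one neighbor in $P$. Let $C_u$ be the cycle formed by $v_i\ldots v_q$, the path $Q_u$ and the edge $uv_i$. It has order at most eight.

Let $u'$ be a second such node, adjacent to $v_j$, say with $j\ge i$. Then $C_u\cup C_{u'}$ is a theta. Its ends are $v_j$ and the point where $Q_u$ and $Q_{u'}$ diverge, and its three paths pass through $v_q$, $u$ and $u'$. The nodes of its third cycle are among $v_3,v_4,v_5,u,u',a,w,z$. This contradicts Claim~\ref{Theta}.

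Finally, the pocket $\Delta$ is empty. So every edge from one of $v_{i+1},\ldots,v_q$ to a node outside $P$ lies on or inside $C_u$. By Claim~\ref{Short}(a) its other end is on $C_u$, and this end is not $u$.
\end{proof}

We now color the nodes $c,b,a,w,z,u$ in this order, omitting those that do not exist. After coloring a node, we color each of its links that is still uncolored, with the exception of $\ell$.

\begin{itemize}
\item The node $c$ is free, and it has no neighbor in $P$ by Claim~\ref{NearB}. It has exactly one neighbor in $G$ by way of $\ell$, which is either $d$ or a vertex of $X$. This neighbor has only two colors. Give $c$ a color that blocks neither of them.
\item The node $b$ has two colors, and loses at most one through $f$.
\item The node $a$ loses at most one color through $e$ and one from $v_q$.
\item The node $w$ loses at most one color through its link with $a$. By~\eqref{AvoidB} and (C1), a neighbor $v_j$ of $w$ has $4\le j<q$, so $w$ has at most one neighbor in $P$.
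\item The node $z$ has no neighbor in $P$, by Claim~\ref{TouchZero}. It loses at most two colors through its links with $c$ and $w$.
\item The node $u$ loses at most one color through its link meeting $D$ and one from $v_i$.
\end{itemize}

So all these nodes can be colored. Erase the links other than $\ell$ that meet $D$, and delete $D$. By the choice of color for $c$, its deletion places no restriction on $\ell$ or on the other members of $\ell$. If $u$ exists, also delete $v_{i+1},\ldots,v_q$ and pin the path $v_1\ldots v_iu$. This path has at most six nodes.

An uncolored node that has lost a color touches $D$. It was free by Claim~\ref{Touch}(a), and it has lost only one color. Hence Claims~\ref{Touch} and~\ref{Last} give (C2) and (C3).

The nodes of $D$ and the erased links form a connected set that meets the boundary circle at $b$. So all nodes touching $D$ now lie on the outer face. If $u$ exists, then the interior of $C_u$ has become part of the outer face, so $v_1\ldots v_iu$ is a subwalk of its boundary. This gives (C4).

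We have obtained a canvas with fewer nodes outside its path. Its coloring completes a coloring of $G$. This contradiction proves Theorem~\ref{CanvasThm}. \qed

\section{Apex Graphs of Girth Four and Five}\label{Examples}

In this section $z$ denotes the apex vertex. It is shared by all gadgets.

\subsection{Triangle-Free Graphs}

Let $A(u,v)$ consist of a six-cycle $uxyvx'y'$, the chord $yy'$, and the edges $zx$ and $zx'$. Let $Q(u,v)$ consist of
\begin{itemize}
\item a copy of $A(u,v)$;
\item a path $p_1p_2p_3$, together with the edges $up_1$, $up_3$ and $vp_2$; and
\item a copy of $A(p_1,p_3)$.
\end{itemize}
The second item is a short instance of the graphs used in~\cite{DvoPosFew} to propagate equal colors.

The graph $Q(u,v)$ is triangle-free, has eleven vertices besides $u$, $v$ and $z$, and has $u$ and $v$ at distance three. Drawing $A(p_1,p_3)-z$ inside the cycle $up_1p_2p_3$ shows that $Q(u,v)-z+uv$ is planar.

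\begin{lemma}\label{Quasi}
An assignment $\phi$ of colors from $\{0,1,2\}$ to $u$, $v$ and $z$ extends to a $3$-coloring of $Q(u,v)$ if and only if $\phi(u)\ne\phi(v)$.
\end{lemma}
\begin{proof}
Assume that $\phi(z)=0$, and first consider $A(u,v)$. If $u$ and $v$ have the same nonzero color, then $x$ and $x'$ receive the other nonzero color. Both $y$ and $y'$ are then forced to $0$, which is impossible. If $\phi(u)\ne\phi(v)$, color $y$ with $\phi(u)$ and $y'$ with $\phi(v)$. Each of $x$ and $x'$ then sees at most two colors, so $\phi$ extends to $A(u,v)$.

If $\phi(u)=\phi(v)=0$, then $p_1$ and $p_3$ have the same nonzero color, so $A(p_1,p_3)$ cannot be colored. If $\phi(u)\ne\phi(v)$, color $p_1$ with $\phi(v)$, $p_2$ with $\phi(u)$, and $p_3$ with the third color. Then both copies of $A$ can be colored.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Four}.}
Replace two disjoint edges of $K_4$ by copies of $Q$. The result is a triangle-free apex graph on $4+22+1=27$ vertices, and it is not $3$-colorable by Lemma~\ref{Quasi}. Replacing every edge of a planar graph by a copy of $Q$ gives a triangle-free apex graph that is $3$-colorable exactly when the original graph is. Planar $3$-colorability is NP-complete~\cite{GJS}, and the second assertion follows. \qed

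\subsection{Girth Five}

Let $\eta$ and $\zeta$ be colors, possibly equal, that are different from $1,\ldots,7$. Let $S$ be the cubic graph on twelve vertices in the following table. The vertices $u$ and $z$ are not yet given lists.

\begin{center}
\begin{tabular}{c|c|c||c|c|c}
vertex & neighbors & list & vertex & neighbors & list\\ \hline
$u$ & $w,y,c_1$ & & $t$ & $z,w,c_0$ & $\{\zeta,4,7\}$\\
$z$ & $x,t,c_2$ & & $c_0$ & $t,c_1,c_4$ & $\{1,2,7\}$\\
$r$ & $w,x,c_4$ & $\{1,2,3\}$ & $c_1$ & $u,c_0,c_2$ & $\{\eta,1,2\}$\\
$w$ & $u,r,t$ & $\{\eta,3,4\}$ & $c_2$ & $z,c_1,c_3$ & $\{\zeta,1,2\}$\\
$x$ & $z,r,y$ & $\{\zeta,3,5\}$ & $c_3$ & $y,c_2,c_4$ & $\{1,2,6\}$\\
$y$ & $u,x,c_3$ & $\{\eta,5,6\}$ & $c_4$ & $r,c_3,c_0$ & $\{1,2,3\}$
\end{tabular}
\end{center}

No two vertices of $S$ have two common neighbors, and no two adjacent vertices have one. So $S$ has girth five. The vertices $u$, $z$ and $r$ are pairwise nonadjacent, and $u$ is at distance three from $z$.

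The graph $S-z$ has a plane drawing with outer cycle $uyxrw$. Draw the cycle $c_1c_2c_3c_4c_0$ inside it, with spokes $c_1u$, $c_3y$ and $c_4r$. Then place $t$ in the face $uc_1c_0c_4rw$.

Let $F(\eta,\zeta)$ consist of five copies of $S$ that share $u$ and $z$, together with a five-cycle through the five copies of $r$. Deleting $z$ leaves a planar graph, namely a wheel with hub $u$ whose spokes are replaced by copies of $S-z$.

Consider a cycle of $F(\eta,\zeta)$ that lies neither in one copy of $S$ nor in the rim. It contains at least two paths inside copies of $S$, each joining two of $u$, $z$, $r$ and each of length at least two. If it consists of exactly two such paths, then both join $u$ to $z$, and its length is at least six. Otherwise its length is at least five. So $F(\eta,\zeta)$ has girth five, and $u$ is still at distance three from $z$.

\begin{lemma}\label{Forbid}
Let $u$ and $z$ be given colors other than $1,\ldots,7$. These colors extend to a coloring of $F(\eta,\zeta)$ from its lists if and only if they are not the pair $(\eta,\zeta)$.
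\end{lemma}
\begin{proof}
Suppose that $u$ has color $\eta$ and $z$ has color $\zeta$. The rim is an odd cycle with lists $\{1,2,3\}$, so $r$ has color $3$ in some copy of $S$. In that copy, $w$, $x$ and $y$ are forced to $4$, $5$ and $6$. The path $c_1c_2c_3c_4$ then alternates between $1$ and $2$, so its ends differ and $c_0$ has color $7$. No color remains for $t$.

For the converse, color the rim properly. If $u$ does not have color $\eta$, color $w,y,c_1$ with $\eta$, and color $x,t,c_0,c_2,c_3$ with $5,4,7,1,6$, respectively. If $u$ has color $\eta$, then $z$ does not have color $\zeta$. In this case color $x,t,c_2$ with $\zeta$, and color $w,y,c_0,c_1,c_3$ with $4,6,7,1,2$, respectively. In either case a color remains for $c_4$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Five}.}
Give $z$ a list of three colors other than $1,\ldots,7$. Let $H$ be a planar graph of girth at least five whose lists have size at most three and avoid $1,\ldots,7$. Fill up each list of $H$ to size three with new colors. For each vertex $u$ of $H$, each new color $\eta$ at $u$, and each $\zeta\in L(z)$, attach a copy of $F(\eta,\zeta)$ at $u$ and $z$.

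The resulting graph $H^*$ is apex, since the copies of $F-z$ are attached to $H$ at single vertices. It has girth at least five, since $u$ and $z$ are at distance three in each copy. By Lemma~\ref{Forbid}, it is colorable exactly when $H$ is colorable from its original lists.

If $H$ is one vertex with an empty list, then $H^*$ is a non-$3$-choosable apex graph of girth five on $452$ vertices.

Next let $H$ be an odd cycle whose vertices all have the same list of size two. Every non-colorable subgraph of $H^*$ contains $H$. Minimal such subgraphs are $4$-list-critical, and they are arbitrarily large. They have girth exactly five by Theorem~\ref{Six}.

For hardness, take an instance of planar $3$-satisfiability, which is NP-complete~\cite{Lichtenstein}. Let $H$ be its incidence graph with every edge subdivided once, so that $H$ has girth at least eight. Give each variable two colors, representing its truth values. Give each clause one private color for each of its literals. The vertex subdividing the edge of a literal receives two colors: the private color of that literal, and the color of the truth value that falsifies it.

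A clause can use the private color of a literal exactly when the literal is true. So $H^*$ is colorable exactly when the instance is satisfiable. Membership in NP is clear. \qed

\section{A Linear Bound for Many Apex Vertices}\label{Many}

We use the list version of Gallai's theorem, which follows from the characterization of degree-choosable graphs by Borodin and by Erd\H{o}s, Rubin and Taylor~\cite{ERT}; see also~\cite{ThomCrit}. For our purposes it says that a $4$-list-critical graph has minimum degree at least three, and that every block of the subgraph induced by its vertices of degree three is a complete graph or an odd cycle.

\medskip
\noindent{\bf Proof of Theorem~\ref{Nine}.}
Let $|Z|\le k$ be such that $G'=G-Z$ has genus at most $g$. Write $d'$ for degree in $G'$.

Let $B$ be the set of vertices of $G'$ that lie on a path of length at most four with both ends in $Z$ and no other vertex in $Z$. If $k\le 1$, then $B$ is empty. Otherwise the girth is at least nine, so each pair of vertices of $Z$ is joined by at most one such path. Thus $|B|\le 3\binom{k}{2}$.

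Let $X$ be the set of vertices of $G'-B$ with a neighbor in $Z$. Each of them has exactly one such neighbor. Distinct vertices of $X$ are at distance at least three in $G'$, and at distance at least five if $k=1$. Under either hypothesis of the theorem, every cycle of $G'$ therefore has at least six vertices outside $X$.

Let $K$ be a component of $G'$ that is not a tree. Embed it cellularly with minimum genus $g_K$. The boundary of each face contains a cycle, so the number of faces is at most $\frac16\sum_{v\in V(K)\setminus X}d'(v)$. Euler's formula gives
$$\sum_{v\in V(K)\setminus X}(2d'(v)-6)+\sum_{v\in V(K)\cap X}(3d'(v)-6)\le 6g_K.$$
This also holds if $K$ is a tree, since the left side is then at most $-6$. Genus is additive over components~\cite{MoharThom}, so these inequalities sum to one whose right side is at most $6g$.

Let $T$ consist of the vertices of $G'-B$ that have degree three in $G$, and let $U$ consist of the other vertices of $G'-B$. On the left side, a vertex of $T$ contributes $0$. A vertex $v\in U$ contributes at least $d'(v)/2$, and a vertex $v\in B$ contributes at least $d'(v)/2-6$. Hence
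$$m:=\sum_{v\in U\cup B}d'(v)\le 12g+12|B|,\qquad |U|\le m/3.$$

By Gallai's theorem, each block of $G[T]$ is a vertex, an edge, or a cycle of length at least seven. So $G[T]$ has at most $\frac76|T|$ edges. The closed neighborhoods in $G'$ of the vertices of $X\cap T$ are disjoint and have size three, so $|X\cap T|\le\frac13(|T|+|U|+|B|)$. Summing the degrees in $G$ over $T$, we obtain
$$3|T|\le \tfrac73|T|+\tfrac13(|T|+|U|+|B|)+m.$$
Thus $|T|\le |U|+|B|+3m$, and
$$|V(G')|\le 2|U|+2|B|+3m\le \tfrac{11}{3}m+2|B|\le 44g+46|B|.$$
It follows that $|V(G)|\le 44g+69k(k-1)+k\le 44g+69k^2$. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{Eight}.}
By a theorem of Erd\H{o}s~\cite{Erdos}, there is a graph $J$ of girth at least eight that is not $3$-colorable, while all its proper subgraphs are. To \emph{force} a vertex $v$ to a color $\gamma$, identify $v$ with a vertex of a new copy of $J$. Give all vertices of the copy the same list of three new colors, and add $\gamma$ to the list of $v$. The copy is colorable, and $v$ receives $\gamma$ in each of its colorings.

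Let $n\ge 2$, and take \emph{layers} $\{p_i,p_i'\}$ for $0\le i\le n$, with lists $\{1,2,3\}$. For each $i<n$, join each vertex of layer $i$ to each vertex of layer $i+1$ by a path of length two. This graph is planar and has girth eight. Call the middle vertices of these four paths $x_{i,1},\ldots,x_{i,4}$. Give the two that are adjacent to $p_i$ the list $\{0,1,2\}$, and give the other two the list $\{0,1,3\}$.

Add twelve vertices $z_{j,s}$, where $j\in\mathbb{Z}_3$ and $1\le s\le 4$. Join each $x_{i,s}$ to $z_{i \bmod 3,\,s}$. Two neighbors of the same $z_{j,s}$ are at distance at least six in the planar part. A path between two of the twelve vertices has length at least four. So the girth is still eight.

Now force each $z_{j,s}$ to $0$, force $p_0$ and $p_0'$ to $1$, and force $p_n$ to $2$, replacing their earlier lists. The resulting graph has girth eight and is $(k,0)$-apex with $k=15|V(J)|$.

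If both vertices of layer $i$ have color $1$, then each vertex of layer $i+1$ sees both $2$ and $3$. By induction all layers before the last have color $1$. So $p_n$ has a neighbor of color $2$, and there is no coloring.

Suppose instead that we delete layer $i$, where $0<i<n$. Color the earlier layers with $1$, and give their adjacent middle vertices the forced colors. Color the later layers with $2$ and the remaining middle vertices with $1$. This gives a coloring.

A minimal non-colorable subgraph therefore meets each of the layers $1,\ldots,n-1$. It is $4$-list-critical and has at least $n-1$ vertices. Since $n$ is arbitrary, the theorem follows. \qed

\end{document}
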